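\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\title{Synchronization and probability: From light cones to an exact Born rule in relativistic Bohmian mechanics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Bohmian mechanics can be made covariant without a preferred foliation by synchronizing the particles through a scalar time. In existing theories of this kind, a conserved probability is either unknown or not normalizable. We construct a deterministic Poincar\'e-covariant theory of $n$ entangled massive particles without this defect, in which the particles are synchronized along the future light cone of one of them. We prove that its histories carry a covariant normalized probability measure, that almost all world lines exist for all times and are nowhere spacelike, and that each particle obeys the Born rule exactly on every Cauchy surface. These results hold in the presence of local interactions with a quantum apparatus. Joint readings of several pointers have the quantum statistics up to an explicit error, which vanishes if the records persist for the light-crossing time of the laboratory. We also prove that a covariant synchronization which has no length scale and lets all particles advance in time must join lightlike separated events.
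\end{abstract}

\noindent PACS: 03.65.Ta, 03.65.Pm

\tableofcontents

\section{Introduction}

\subsection{Motivation}

In Bohmian mechanics \cite{bohm}, the velocity of a particle depends on where the other particles are at the same moment. A relativistic version must therefore say which events on the $n$ world lines belong together. Nikoli\'c \cite{nik}, developing a type of model considered in \cite{berndl}, gives all world lines a common scalar parameter $s$ and takes $\rho=|\psi|^2$ as a density on $\mathbb R^{4n}$. It obeys the spacetime-equivariance equation
\begin{equation}\label{ste}
\frac{\partial\rho}{\partial s}+\sum_{a=1}^n\partial_{a\mu}(\rho V_a^\mu)=0,
\qquad \frac{dX_a^\mu}{ds}=V_a^\mu .
\end{equation}
That theory is covariant and uses no foliation, but four difficulties remain.
\begin{enumerate}
\item The integral of $|\psi|^2$ over a time span $T$ diverges as $T^n$. A recent attempt at a cure introduces cutoff functions and auxiliary timelike curves \cite{hz}.
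\item Conservation of the usual space probability is derived only as an approximation, for states with a small energy spread.
\item The particles can move faster than light.
\item The wave function is needed at timelike separated arguments, where interacting many-time equations are in general inconsistent \cite{pt}.
\end{enumerate}

The best statistical results have been obtained by keeping a foliation. The hypersurface Bohm--Dirac model \cite{hbd} obeys the Born rule on the leaves of a foliation common to the whole ensemble, and that foliation may be extracted covariantly from the wave function \cite{dgnsz}. Admitting all foliations, or all flat ones, leads to a nonadditive set function \cite{galvan} or to an infinite measure \cite{drezet}. The model of \cite{suth} needs a final wave function and negative probabilities. Other proposals use light cones \cite{squires,gt}, other synchronizations \cite{dh}, or foliations that depend on the actual configuration. As stressed in Sec.~6 of \cite{dgnsz}, it is unclear how to derive statistical predictions from them. A recent comparison of models is given in \cite{struyve}, and a preferred foliation is still described as necessary in \cite{ad}.

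Can a deterministic law that uses only the Minkowski metric, with no foliation fixed by the law or by the wave function, have a normalized equilibrium measure and reproduce quantum mechanics (QM)? We show that it can. To our knowledge this is the first such theory. It keeps the form (\ref{ste}) but has a different density and velocity, and it removes all four difficulties.

\subsection{Main ideas}

The divergence in \cite{nik} has two sources. One factor of $T$ comes from motion along the trajectories and is harmless. The other $n-1$ come from the arbitrary time offsets between the particles, so these offsets should be fixed covariantly.

For two Dirac particles we require $r=x_2-x_1$ to be future lightlike, and put
\begin{equation}\label{two}
\frac{dX_1^\mu}{ds}=J^{\mu\nu}r_\nu,\qquad
\frac{dX_2^\nu}{ds}=r_\mu J^{\mu\nu},\qquad
J^{\mu\nu}=\bar\psi\,\gamma^\mu\otimes\gamma^\nu\psi .
\end{equation}
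Both velocities are causal, and the motion preserves $r\cdot r=0$. Their divergences are $-J^\mu{}_\mu$ and $+J^\mu{}_\mu$, which cancel. So there is a conserved flux of histories, and we shall find that its total is one.

In the light-cone models \cite{squires,gt}, either all particles consult their past cones or all consult their future cones. In (\ref{two}) one looks forward and the other backward, so that {\em each event is the partner of its own partner}. This is why the law is an ordinary differential equation with an invariant measure.

Two ingredients are borrowed. The light-cone constraint is familiar from time-asymmetric classical mechanics \cite{star,dst}. The idea of obtaining trajectories by restricting the conserved many-time current to a $(3n+1)$-dimensional manifold comes from the hypersurface model \cite{hbd,kinks}, where a foliation supplies the manifold. What is new is the combination, the law that results, and Theorems~\ref{main}--\ref{null}.

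\subsection{Organization of the paper}

Sec.~\ref{prel} describes the quantum system and its Born probabilities. Sec.~\ref{theory} gives the two postulates and proves the main result, Theorem~\ref{main}. Sec.~\ref{gen} treats identical and spinless particles. Sec.~\ref{meas} develops the theory of measurement, and Sec.~\ref{concl} summarizes the results and their limits. Appendix~\ref{appA} shows why lightlike synchronization is needed. Appendix~\ref{appB} constructs the interacting wave functions.

\section{Preliminaries}\label{prel}

\subsection{Slices of spacetime}

We use the signature $(+,-,-,-)$, units $\hbar=c=1$, and the notation $x=(t,{\bf x})$, $e=(1,{\bf 0})$. The Poincar\'e group is the proper orthochronous one. A vector $v$ is {\em causal} if $v^0\ge|{\bf v}|$. The open timelike future and past of an event $z$ are $I^\pm(z)$, and their boundaries are the cones $C^\pm(z)$. The complement of $I^+(z)\cup I^-(z)$ is $N(z)$. A configuration is {\em achronal} if no two of its events are timelike separated.

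A {\em slice} is a graph $t=h({\bf x})$ over $\mathbb R^3$ with $|h({\bf x})-h({\bf y})|\le|{\bf x}-{\bf y}|$. All Cauchy surfaces and all cones $C^\pm(z)$ are slices. The covariant surface element is $\nu\,d^3x$, where the causal vector $\nu=(1,\nabla h)$ is defined almost everywhere. Every slice lies in one of the regions
\[
Z_R=\{x:\ |t|\le|{\bf x}|+R\},\qquad R\ge0 .
\]

\subsection{Many-time Dirac equation with interaction}

Consider $n\ge2$ Dirac particles with masses $m_a>0$ and free Hamiltonians $H_a=-i\boldsymbol\alpha_a\cdot\nabla_a+m_a\gamma^0_a$. A Hilbert space $\mathcal K$ describes further degrees of freedom, such as the memory of an apparatus. Like spin, these have no trajectories. The wave function $\psi(x_1,\ldots,x_n)$ takes values in $(\mathbb C^4)^{\otimes n}\otimes\mathcal K$ and obeys
\begin{equation}\label{dirac}
i\frac{\partial\psi}{\partial t_a}=\Big[H_a+\sum_{k=1}^K w_{ak}(x_a)B_k\Big]\psi .
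\end{equation}
Here $w_{ak}$ is a smooth Hermitian matrix function acting on the $a$th spinor index, with support in a compact spacetime region $O_k$. Each $B_k$ is a self-adjoint operator on $\mathcal K$ with finite spectrum. We assume that the apparatus is local, in the sense that for $k<l$
\begin{equation}\label{local}
[B_k,B_l]=0\qquad\mbox{or}\qquad O_l\subset I^+(y)\ \mbox{ for all }y\in O_k .
\end{equation}
This is a simple relative of the many-time equations of \cite{dfp}.

The choice $B_k=1$ gives external fields, while noncommuting $B_k$ give interactions between the particles. For example, let $\mathcal K$ be a qubit, with $B_1=\sigma_z$ and $B_2=\sigma_x$. A particle passing through $O_1$ rotates the qubit, and the qubit later deflects a pointer particle in $O_2$. With more qubits and regions one describes repeated measurements, feedback and the comparison of distant results.

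\begin{lemma}\label{wave}
Let $\psi_{\rm in}$ be a normalized solution of the free equations with Schwartz initial data. There is a smooth function $\psi$ on $\mathbb R^{4n}$, constructed covariantly from $\psi_{\rm in}$ and the couplings, with the following properties.

(a) Its value at $(x_1,\ldots,x_n)$ depends on the $w_{bk}$ only in the causal past of these events, and equals that of $\psi_{\rm in}$ if they vanish there.

(b) It satisfies (\ref{dirac}) at every achronal configuration.

(c) On each set $(Z_R)^n$, it and its first derivatives decrease faster than any inverse power of $1+\sum_a|{\bf x}_a|$.
\end{lemma}

The proof is in Appendix~\ref{appB}, and from now on $\psi$ denotes this function. At equal times in any Lorentz frame, the sum of the equations (\ref{dirac}) is the ordinary Schr\"odinger equation. So there $\psi$ is the normalized state of standard QM.

\subsection{Born probability on a slice}

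We write the tensor current $J^{\mu_1\ldots\mu_n}=\bar\psi\gamma_1^{\mu_1}\cdots\gamma_n^{\mu_n}\psi$ as a multilinear form,
\[
J(v_1,\ldots,v_n)=\psi^\dagger\prod_{a=1}^n(v_a^0-{\bf v}_a\cdot\boldsymbol\alpha_a)\,\psi ,
\]
with the inner product in $\mathcal K$ understood. The factors commute and have eigenvalues $v_a^0\pm|{\bf v}_a|$. Hence
\begin{equation}\label{pos}
0\le J(v_1,\ldots,v_n)\le 2^n|\psi|^2\prod_a v_a^0\qquad\mbox{for causal }v_a .
\end{equation}
Since the couplings are Hermitian, (\ref{dirac}) gives, for each $a$,
\begin{equation}\label{cons}
\partial_{a\mu_a}J^{\mu_1\ldots\mu_n}=0\qquad\mbox{at achronal configurations.}
\end{equation}

We shall repeatedly move some particles from one slice to another while holding the rest fixed. (For one free particle, conservation of the flux through such surfaces is established in \cite{cdm1,cdm2}.)

\begin{lemma}\label{deform}
Fix events $x_a$ and vectors $v_a$ for the labels $a$ in a set $Y$, possibly empty. Let $h_0$ and $h_1$ describe two slices containing these events. Put $g=h_1-h_0$, and let $\Sigma_\lambda$ be the slice $h_\lambda=h_0+\lambda g$, $0\le\lambda\le1$. For a bounded $C^1$ function $f$ on $\mathbb R^{4n}$ with bounded gradient, define
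\[
F(\lambda)=\int fJ\prod_{b\notin Y}d^3x_b ,
\]
where $x_b\in\Sigma_\lambda$, and the slots of $J$ contain $v_a$ for $a\in Y$ and $\nu_\lambda(x_b)$ for $b\notin Y$. Then
\begin{equation}\label{def}
F(1)-F(0)=\sum_{b\notin Y}\int_0^1d\lambda\int g({\bf x}_b)\,J(\ldots,\partial_bf,\ldots)\prod_{b'\notin Y}d^3x_{b'} ,
\end{equation}
where the gradient $\partial_bf$ replaces $\nu_\lambda$ in slot $b$.
\end{lemma}

\begin{proof}
For a $C^1$ vector field $k$ evaluated at $(h_\lambda({\bf x}),{\bf x})$, the chain rule gives almost everywhere
\[
\partial_\lambda(k\cdot\nu_\lambda)=g\,\partial_\mu k^\mu-\nabla\cdot\big[g\,{\bf k}(h_\lambda({\bf x}),{\bf x})\big].
\]
The $\lambda$-derivative of the integrand of $F$ is a sum of such terms, one for each $b\notin Y$, in which $k$ is $fJ$ with slot $b$ left open. All $n$ events lie on $\Sigma_\lambda$, so (\ref{cons}) gives $\partial_\mu k^\mu=J(\ldots,\partial_bf,\ldots)$. The slices lie in a common $Z_R$, and $g$ grows at most linearly. By Lemma~\ref{wave}(c) we may therefore differentiate under the integral, and the total divergences integrate to zero.
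\end{proof}

For $f=1$ the integral does not depend on the slice, and we call it the reduced current $J_Y$. The case $Y=\emptyset$ shows that
\begin{equation}\label{born}
dP^{\rm QM}_\Sigma=J(\nu(x_1),\ldots,\nu(x_n))\,d^3x_1\cdots d^3x_n
\end{equation}
is a probability measure on $\Sigma^n$. On a hyperplane $t={\rm const}$ it is $|\psi|^2d^{3n}x$. On a curved Cauchy surface it is the Born distribution studied in \cite{lt}.

The case $Y=\{a\}$ defines a causal vector field $j_a$ by $J_{\{a\}}(v)=j_a\cdot v$. The marginal of (\ref{born}) for particle $a$ is $j_a\cdot\nu\,d^3x$. For $x\in Z_R$ we may compute $j_a(x)$ on the slice $h({\bf y})={\rm sgn}(t)\min(|t|,|{\bf y}|+R)$, which contains $x$ and lies in $Z_R$. Lemma~\ref{wave}(c) then shows that $j_a$ decreases rapidly on $Z_R$, so that
\begin{equation}\label{escape}
\lim_{t\to\pm\infty}\int_{|{\bf x}|\ge|t|-R}j_a^0(t,{\bf x})\,d^3x=0 .
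\end{equation}

\section{Time and probability on the light cone}\label{theory}

\subsection{The first postulate: lightlike synchronization}

We postulate that {\em at each value of $s$, the particles lie on the future light cone of one of them}. We call this particle the apex and give it the label 1. (The choice is discussed in Sec.~\ref{apex}.) With $r_b=x_b-x_1$, the configuration space is
\[
\mathcal C=\{(x_1,\ldots,x_n):\ r_b\cdot r_b=0,\ r_b^0>0\ \mbox{ for }b=2,\ldots,n\}.
\]
It is a Poincar\'e-invariant manifold of dimension $3n+1$. Its configurations are achronal, because $(r_a-r_b)^2=-2r_a\cdot r_b\le0$. It carries the invariant measure
\begin{equation}\label{omega}
d\omega=d^4x_1\,d\kappa,\qquad d\kappa=\prod_{b=2}^n\frac{d^3r_b}{r_b^0}.
\end{equation}
At fixed $r_b$, the events $x_a$ and $x_1$ differ by a translation. So we also have $d\omega=d^4x_a\,d\kappa$ for every $a$.

\subsection{The second postulate: velocity law}

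We postulate that {\em a history is a maximal solution in $\mathcal C$ of $dX_a/ds=V_a$, where for every vector $v$}
\begin{equation}\label{law}
\begin{split}
V_1\cdot v&=J(v,r_2,\ldots,r_n),\\
V_a\cdot v&=J(r_a,r_2,\ldots,r_{a-1},v,r_{a+1},\ldots,r_n),\qquad a\ge2 .
\end{split}
\end{equation}
The second line is the first with the contents of slots 1 and $a$ exchanged. For $n=2$ this is (\ref{two}).

The law is covariant, and by (\ref{pos}) all $V_a$ are causal on $\mathcal C$. Setting $v=r_a$ gives
\begin{equation}\label{tangent}
r_a\cdot(V_a-V_1)=0 ,
\end{equation}
so the smooth field $V$ is tangent to $\mathcal C$ and the two postulates are compatible. For a product state, $V_a$ is proportional to the Dirac current of particle $a$, as in Bohm's one-particle law \cite{bohm}. For an entangled state it depends on all the positions.

\subsection{Spacetime equivariance}

Formula (\ref{law}) defines $V$ on all of $\mathbb R^{4n}$, and (\ref{tangent}) holds everywhere. Let $D_a$ be the scalar obtained from $J$ by contracting slots 1 and $a$ with the metric and inserting $r_b$ in each other slot $b$. By (\ref{cons}), only derivatives of the vectors $r_b$ contribute to the divergence at a point of $\mathcal C$. They give
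\begin{equation}\label{div}
\partial_{1\mu}V_1^\mu=-\sum_{a\ge2}D_a,\qquad \partial_{a\mu}V_a^\mu=D_a\quad(a\ge2),
\end{equation}
and the sum vanishes.

Near $\mathcal C$, use the coordinates $x_1$, ${\bf r}_b$ and $\sigma_b=r_b\cdot r_b/2$. In these coordinates $d^{4n}x=d\omega\prod_b d\sigma_b$, and by (\ref{tangent}) $V$ has no $\sigma_b$-components. The divergence of $V$ within $\mathcal C$ with respect to $\omega$ therefore equals its divergence in $\mathbb R^{4n}$, which is zero. Thus {\em the flow preserves $\omega$}. Equivalently, (\ref{ste}) holds with $\rho=\prod_b\theta(r_b^0)\delta(\sigma_b)$.

\subsection{Normalization}

The measure $\omega$ counts each history once for every value of $s$. To count it only once, we take the flux through a cross-section. For a particle $a$ and a slice $\Sigma$, define the cross-section and its flux by
\begin{equation}\label{flux}
S_{a,\Sigma}=\{x\in\mathcal C:\ x_a\in\Sigma\},\qquad
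d\Phi_{a,\Sigma}=V_a\cdot\nu(x_a)\,d^3x_a\,d\kappa .
\end{equation}

\begin{lemma}\label{norm}
At fixed $x_a$ we have $\int V_a\,d\kappa=j_a(x_a)$. Hence $\Phi_{a,\Sigma}$ is a probability measure, and its marginal for $x_a$ is $j_a\cdot\nu\,d^3x$.
\end{lemma}

\begin{proof}
The vector $r_b/r_b^0$ is the normal $\nu$ of $C^+(x_1)$ at $x_b$. For $a=1$ the assertion is therefore the definition of $j_1$, evaluated on the slice $C^+(x_1)$.

For $a\ge2$, first hold $x_1$ and $x_a$ fixed and integrate over the remaining ${\bf r}_b$. This is an integral over the slice $C^+(x_1)$, which contains both events, so
\[
\int V_a\cdot v\,d\kappa=\int J_{\{1,a\}}(r_a/r_a^0,\,v)\,d^3r_a .
\]
As ${\bf r}_a$ varies, $x_1=x_a-r_a$ runs over $C^-(x_a)$, whose normal at $x_1$ is again $r_a/r_a^0$. By Lemma~\ref{deform} we may evaluate $J_{\{1,a\}}$ on $C^-(x_a)$ as well. All particles other than $a$ are then integrated over this one slice, which gives $j_a(x_a)\cdot v$.
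\end{proof}

Let $\Sigma_0$ be the hyperplane $t=0$ of some frame. We define the {\em equilibrium measure} $P$ on histories by distributing $X(0)$ according to $\Phi_{1,\Sigma_0}$, and write $\langle\cdot\rangle$ for averages with respect to $P$. Histories differing by a shift of $s$ are identified.

\subsection{Exact space probability from spacetime equivariance}

It remains to show that $P$ does not depend on the frame. We must also rule out that histories stall at a zero of $V$, reach the tip of the cone, or escape along it.

\begin{theorem}\label{main}
For every wave function of Lemma~\ref{wave}, the following statements hold.

(a) For $P$-almost every history, all $n$ world lines are causal curves extending from $t=-\infty$ to $t=+\infty$.

(b) For every $a$ and every slice $\Sigma$, almost every history meets $S_{a,\Sigma}$ exactly once, in a configuration distributed according to $\Phi_{a,\Sigma}$.

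(c) The event at which particle $a$ crosses $\Sigma$ has exactly the Born distribution $j_a\cdot\nu\,d^3x$.

(d) A Poincar\'e transformation maps $P$ to the equilibrium measure of the transformed wave function.
\end{theorem}

\begin{proof}
{\em Step 1: flow coordinates.} Let $S^+$ be the open subset of $S_{1,\Sigma_0}$ on which $V_1^0>0$. It carries all of $P$. Let $X_q(s)$ be the history starting at $q\in S^+$. Along it, $t_1$ never decreases and has positive derivative at $s=0$, so the history does not return to $S_{1,\Sigma_0}$. Hence $(q,s)\mapsto X_q(s)$ is a diffeomorphism onto an open set $\Omega\subset\mathcal C$. Since the flow preserves $\omega$, in these coordinates
\begin{equation}\label{chart}
V=\partial/\partial s,\qquad d\omega=ds\,dP(q).
\end{equation}
In particular, for every measurable $G\ge0$,
\begin{equation}\label{occ}
\Big\langle\int G(X(s))\,ds\Big\rangle\le\int_{\mathcal C}G\,d\omega .
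\end{equation}

{\em Step 2: the apex reaches all times.} We bound expected total variations by fluxes, following the method of \cite{tt}. Fix $T,R>0$. Consider the histories that start with $|{\bf x}_1|\le R$ and keep $t_1\le T$ for all $s\ge0$ in their domain. Since $V_1$ is causal, for $s\geq0$ they stay in
\[
U=\{x\in\mathcal C:\ 0\le t_1\le T,\ |{\bf x}_1|\le R+T\}.
\]
This set lies in $(Z_{R+2T})^n$. By (\ref{pos}) and Lemma~\ref{wave}(c), for $a\ge2$,
\[
\int_U\frac{|V_a^0-V_1^0|}{r_a^0}\,d\omega
\le2^n\int_U\frac{|\psi|^2}{|{\bf r}_a|}\,d^4x_1\prod_{b\ge2}d^3r_b<\infty .
\]
The integrand on the left is $|d\log r_a^0/ds|$. By (\ref{occ}), every $\log r_a^0$ has finite variation for $s\ge0$ along almost every history under consideration. Such a history stays in a compact subset of $\mathcal C$, so it exists for all $s\ge0$ and spends an infinite parameter time in that subset.

Compact sets have finite $\omega$-measure. Applying (\ref{occ}) to the indicator functions of a countable compact exhaustion of $\mathcal C$, we see that these histories have probability zero. Taking all integers $T$ and $R$ shows that $t_1\to+\infty$ almost surely. The same argument for $s\le0$ gives $t_1\to-\infty$.

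{\em Step 3: if almost every history meets $S_{a,\Sigma}$, then (b) holds for $a$ and $\Sigma$.} By (\ref{chart}), the flux form $\iota_V\omega$ on $\Omega$ is the pull-back of $P$ under $(q,s)\mapsto q$. On the locally Lipschitz hypersurface $S_{a,\Sigma}$, its absolute value is (\ref{flux}). The area formula for this projection gives, for Borel sets $A\subset S_{a,\Sigma}$,
\[
\langle\#\{s:X(s)\in A\}\rangle=\Phi_{a,\Sigma}(A\cap\Omega).
\]
For $A=S_{a,\Sigma}$ the left side is at least one by assumption, and the right side is at most one by Lemma~\ref{norm}. So there is almost surely exactly one meeting, $\Omega$ has full flux, and the distribution is $\Phi_{a,\Sigma}$.

{\em Step 4: a particle that almost surely reaches all times crosses all slices.} Apply Step 3 and Lemma~\ref{norm} to the hyperplanes $t={\rm const}$. The position of the particle at time $t$ has density $j_a^0(t,\cdot)$. By (\ref{escape}), its probability of being in $Z_R$ tends to zero as $t\to\pm\infty$. Almost surely, therefore, its world line has points both above and below $Z_R$ for every integer $R$. Such a world line crosses every slice. By Step 2 this applies to the apex.

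{\em Step 5: the other particles.} For $a\ge2$ we have $t_a\ge t_1\to+\infty$. Suppose that $t_a$ is bounded below along a history. Since $V_a$ is causal, $X_a(s)$ is then bounded for $s\le0$. As $X_1(s)$ is lightlike separated from $X_a(s)$, it stays in some $Z_R$ for all $s\le0$. By Step 4 this has probability zero. This proves (a). Steps 4 and 3 now give (b), and Lemma~\ref{norm} gives (c).

{\em Step 6: covariance.} The objects $\mathcal C$, $V$ and $\omega$ are covariant. So a Poincar\'e transformation maps $\Phi_{1,\Sigma_0}$ to the flux of the transformed wave function through $S_{1,\Sigma'}$, where $\Sigma'$ is the image of $\Sigma_0$. The transformed wave function again belongs to the class of Lemma~\ref{wave}. By (b), this flux generates its equilibrium measure.
\end{proof}

For $a=1$, part (b) says that the apex is Born distributed on $\Sigma$ and that, given its position, the others have the conditional Born distribution on its future cone. Taking for $\Sigma$ the hyperplanes $t={\rm const}$, we find that the space density
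\[
J(e,\,r_2/r_2^0,\ldots,r_n/r_n^0)
\]
on $\mathbb R^{3n}$ is exactly equivariant in the apex time. This holds in {\em every} Lorentz frame, for the same ensemble of world lines, and for any energy spread.

\section{Further generalizations}\label{gen}

\subsection{The choice of apex and identical particles}\label{apex}

The law need not single out a label. We may take as configuration space the disjoint union of the $n$ manifolds obtained by choosing each particle in turn as the apex. The apex label is then a constant of motion, fixed by the initial condition, and we give each label the weight $1/n$. Parts (a), (c) and (d) of Theorem~\ref{main} and the results of Sec.~\ref{meas} hold for each choice, and hence for the mixture. For identical particles with an antisymmetric wave function, the $n$ choices are related by permutations and give the same measure on unlabeled world lines.

\subsection{Particles without spin}

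The principal case in \cite{nik} is that of free spinless particles of positive energy. Their Klein--Gordon current is not causal, but covariant causal currents are known \cite{ggp,cdm1}. A current of that type fits into our scheme as follows.

Take an irreducible unitary representation $\pi$ of $SL(2,\mathbb C)$ whose restriction to $SU(2)$ contains an orthonormal spin-$\frac12$ doublet $\chi_\pm$. These are smooth vectors. Let $S$ be the Dirac representation and $u_\pm$ the orthonormal positive-energy spinors at rest. Put
\[
\zeta(p)=(S\otimes\pi)(A)\,\frac{u_+\otimes\chi_--u_-\otimes\chi_+}{\sqrt2},
\]
where $A$ takes $me$ to $p$. The singlet is $SU(2)$-invariant, so $\zeta(p)$ does not depend on the choice of $A$. It is smooth and covariant, and it satisfies $(\gamma\cdot p-m)\zeta=0$ and $\zeta^\dagger\zeta=p^0/m$.

With a scalar wave function $\varphi(x)=\int c({\bf p})e^{-ip\cdot x}d^3p/p^0$, where $c\in C_c^\infty$, we associate the Dirac solution
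\[
\psi(x)=\int c({\bf p})\,\zeta(p)\,e^{-ip\cdot x}\frac{d^3p}{p^0},\qquad
\int|\psi|^2d^3x=\frac{(2\pi)^3}{m}\int|c|^2\frac{d^3p}{p^0}.
\]
Up to a constant, the last expression is the invariant Klein--Gordon norm. We apply this map in each variable and include the representation spaces in $\mathcal K$. The unitary factors $\pi(A)$ cancel in $J$, so $J$ is a covariant tensor determined by the scalar wave function, and our theorems apply. The position density is now $|\psi|^2$, which reduces to $|\varphi|^2$ for small momenta.

\section{Quantum measurement}\label{meas}

\subsection{A single pointer}

Consider an experiment described by (\ref{dirac}) whose final result is displayed by the position of one particle. The result may summarize many earlier measurements, such as the outcomes in both wings of a Bell experiment. By Theorem~\ref{main}(c), it has {\em exactly} the distribution predicted by QM, whenever and in whichever frame it is read. No assumption about decoherence is needed.

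\subsection{Several pointers}

Joint positions require more care. For a suitable two-particle experiment, no distribution of world lines has Born-distributed joint crossings on all spacelike hyperplanes \cite{berndl}. Some discrepancy is therefore unavoidable. The next theorem bounds it by quantities computed in standard QM. Let $X^\Sigma$ denote the $n$ events at which the world lines cross $\Sigma$.

\begin{theorem}\label{joint}
Let $\Sigma$ be a slice and $z\in\Sigma$. Let $f$ be a bounded $C^1$ function on $\mathbb R^{4n}$ with $|\partial f/\partial t_a|+|\nabla_af|\le\phi_a(x_a)$, where the $\phi_a$ are bounded and measurable. Then
\begin{equation}\label{bound}
\Big|\langle f(X^\Sigma)\rangle-\int f\,dP_\Sigma^{\rm QM}\Big|\le3\sum_{a=1}^n\epsilon_a,
\qquad \epsilon_a=\int_{N(z)}\phi_a\,j_a^0\,d^4x .
\end{equation}
\end{theorem}

\begin{proof}
Put $\Lambda=C^-(z)$, and let $X^*$ be the configuration at which the history meets $S_{1,\Lambda}$. This is the moment when the cone of the apex passes through $z$. We make three comparisons, each with an error of at most $\sum_a\epsilon_a$.

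{\em From $\langle f(X^\Sigma)\rangle$ to $\langle f(X^*)\rangle$.} Both $X_a^\Sigma$ and $X_a^*$ lie on slices through $z$, and so in $N(z)$. The world line between them also lies in $N(z)$, since a future-directed causal curve can neither leave $I^+(z)$ nor enter $I^-(z)$. Moving the arguments of $f$ along the world lines one at a time, we get
\[
|f(X^\Sigma)-f(X^*)|\le\sum_a\int(\phi_a1_{N(z)})(t,{\bf X}_a(t))\,dt .
\]
By Theorem~\ref{main}(c), the average of the right side is $\sum_a\epsilon_a$.

{\em From $\langle f(X^*)\rangle$ to $\int f\,dP^{\rm QM}_\Lambda$.} By Theorem~\ref{main}(b), $\langle f(X^*)\rangle$ is the flux integral of $fJ$ with $x_1\in\Lambda$ and all other events on $C^+(x_1)$. For fixed $x_1$, apply Lemma~\ref{deform} with $Y=\{1\}$ to the slices $C^+(x_1)$ and $\Lambda$. Both contain $x_1$ and $z$, and so does every $\Sigma_\lambda$. The vectors $\phi_be\pm\partial_bf$ are causal, so (\ref{pos}) gives
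\begin{equation}\label{dom}
|J(\ldots,\partial_bf,\ldots)|\le\phi_b\,J(\ldots,e,\ldots).
\end{equation}
In the $b$th term of (\ref{def}), integrate out all particles except 1 and $b$, and use $|g|\,d\lambda\,d^3x_b=d^4x_b$. After integration over $x_1$, that term is bounded by
\[
\int_{N(z)}d^4x_b\,\phi_b(x_b)\int_{\Lambda\cap N(x_b)}J_{\{1,b\}}(\nu_\Lambda,e)\,d^3x_1 .
\]
If $h$ describes $\Lambda$, then $\Lambda\cap N(x_b)$ is part of the slice
\[
\tilde h({\bf y})=\max\big(t_b-|{\bf y}-{\bf x}_b|,\ \min(h({\bf y}),\,t_b+|{\bf y}-{\bf x}_b|)\big),
\]
which passes through $x_b$. The two normals agree almost everywhere on the common part. By positivity, the inner integral is at most the integral over this whole slice, which is $j_b^0(x_b)$. So the $b$th term is at most $\epsilon_b$.

{\em From $\int f\,dP^{\rm QM}_\Lambda$ to $\int f\,dP^{\rm QM}_\Sigma$.} Apply Lemma~\ref{deform} with $Y=\emptyset$. All intermediate slices contain $z$. Using (\ref{dom}) and integrating out all particles except $b$, we again bound the $b$th term by $\epsilon_b$.
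\end{proof}

\subsection{Example: records in a finite laboratory}

Let $\Sigma$ be the hyperplane $t=z^0$, and let some of the particles serve as pointers. Pointer $a$ shows the reading $i$ when it lies in a cell $\Delta_{ai}\subset\mathbb R^3$. Suppose that the $\ell$-neighborhoods of its finitely many cells are disjoint and lie within a distance $L$ of ${\bf z}$. Suppose also that, for $|t-z^0|\le L$, QM gives a probability of at most $\delta_a$ for finding it outside all its cells. Then for every set $G$ of joint readings on $\Sigma$,
\begin{equation}\label{lab}
|P(G)-P^{\rm QM}_\Sigma(G)|\le\Big(1+\frac{12L}{\ell}\Big)\sum_{{\rm pointers}\ a}\delta_a .
\end{equation}

To see this, choose smooth functions $0\le f_{ai}\le1$ that equal one on $\Delta_{ai}$, are supported in its $\ell$-neighborhood, and satisfy $|\nabla f_{ai}|\le2/\ell$. Put $f=\sum_{(i_a)\in G}\prod_af_{ai_a}({\bf x}_a)$. For a pointer we can take $\phi_a=2/\ell$ on the neighborhoods with the cells removed, and zero elsewhere. Within $N(z)$ this region has $|t-z^0|\le L$, so $\epsilon_a\le4L\delta_a/\ell$. For the other particles $\phi_a=0$. Under both measures, the average of $f$ exceeds the probability of $G$ by an amount between 0 and $\sum_a\delta_a$. Now (\ref{bound}) gives (\ref{lab}).

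Neither the total number of particles nor the location of the apex enters (\ref{lab}). The records need to last only for the time $2L$ that light takes to cross the laboratory. For ideal records, $\delta_a=0$, the agreement is exact.

\subsection{Nonlocal correlations and the choice of settings}

The apex is guided by events on its future cone. Does the theory then violate Bell inequalities by correlating the hidden variables with the later settings? It does not. Choose $z$ so early that all $O_k$ lie in $I^+(z)$. No event of a configuration in $S_{1,C^-(z)}$ lies in $I^+(z)$, so $\psi=\psi_{\rm in}$ there by Lemma~\ref{wave}(a). By Theorem~\ref{main}(b), this cross-section supplies complete initial data whose distribution is {\em independent of all the settings}. The correlations come from the nonlocality of (\ref{law}).

Nor can a setting affect the position statistics of a particle outside its causal future. Evaluating $j_a(x)$ on the slice $C^-(x)$ shows, again by Lemma~\ref{wave}(a), that it depends only on the couplings in the causal past of $x$.

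\section{Conclusion}\label{concl}

Synchronization along the light cone of one particle turns spacetime equivariance into an ordinary probability measure on world lines. The measure is normalized and Poincar\'e covariant, and the world lines are causal and exist for all times. Each particle obeys the Born rule on every slice, and joint records obey it within the bound (\ref{bound}). Because the wave function is used only at achronal configurations, these statements include interactions with a quantum apparatus.

The results have limits. The number of particles is fixed, and their masses must be positive. The interactions are those of (\ref{dirac}) and (\ref{local}). We have not treated pair creation, or quantized fields whose commutators are singular on the cone. Finally, each history does have a distinguished particle, whose light cones sweep out spacetime. These cones are determined by the metric and by a world line already present in the theory, and they differ between histories with the same wave function. Whether such a theory is relativistic in every sense discussed in \cite{dgnsz,struyve} is a question that the theorems do not settle. They do show that quantum statistics does not require a foliation common to the ensemble.

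\appendix

\section{Why the synchronization is lightlike}\label{appA}

Could the time offsets have been fixed covariantly with spacelike separated events only? Let us call a {\em synchronization} any $(3n+1)$-dimensional $C^1$ submanifold $\mathcal M\subset\mathbb R^{4n}$ whose configurations consist of distinct events. As with $\mathcal C$, it is not allowed to depend on the wave function.

Unentangled particles should be able to advance along their own Dirac currents while staying synchronized, and these currents can be arbitrary future timelike vectors. We therefore call $\mathcal M$ {\em forward} if, at each of its points and for all future timelike $u_1,\ldots,u_n$, there are $c_a>0$ such that $(c_1u_1,\ldots,c_nu_n)$ is tangent to $\mathcal M$. With coincident events removed, $\mathcal C$ is forward, with $c_1=1$ and $c_a=(r_a\cdot u_1)/(r_a\cdot u_a)$. It is also invariant under dilations.

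\begin{theorem}\label{null}
Let $n\ge2$, and let $\mathcal M$ be a Poincar\'e-invariant forward synchronization.

(a) No configuration of $\mathcal M$ lies in a spacelike hyperplane. In particular, for $n=2$ every achronal configuration of $\mathcal M$ is lightlike.

(b) If $\mathcal M$ is also invariant under dilations, then every configuration of $\mathcal M$ contains two lightlike separated events.
\end{theorem}

\begin{proof}
Fix a configuration, and let $\mathcal T$ be the tangent space there. Let $\mathcal T^\perp$ be the $(n-1)$-dimensional space of all $p=(p_1,\ldots,p_n)$ with $\sum_ap_a\cdot v_a=0$ for every $v\in\mathcal T$.

For future timelike $u_a$, the map $A_u:\mathcal T^\perp\to\mathbb R^n$, $p\mapsto(p_a\cdot u_a)$, is injective. Indeed, suppose that $A_up=0$ with some $p_b\ne0$. Change $u_b$ slightly so that $p_b\cdot u_b\ne0$. Then $\sum_ac_a\,p_a\cdot u_a\ne0$ for all positive $c_a$, contrary to the assumption that $\mathcal M$ is forward.

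A vector $(c_au_a)$ is tangent precisely when $c$ is orthogonal to the image of $A_u$. Since that image is a hyperplane, $c$ is unique up to a factor. It follows that {\em if all components of a tangent vector are timelike, they have the same time orientation}.

(a) Suppose that all $t_a=0$ in some frame. Choose the first spatial axis and the origin so that the coordinates $x_a^1$ are nonzero and take both signs. The boost generator then gives a tangent vector with components $(x_a^1,0,0,0)$. These are timelike with both orientations, which is impossible.

(b) Fix $a$. Consider the open convex cone of all $v$ with $v_a$ future timelike and the other components past timelike. It is disjoint from $\mathcal T$. By the separation theorem, some nonzero $p^{(a)}\in\mathcal T^\perp$ is nonnegative on it. Together with translation invariance, this gives
\[
p^{(a)}_b=-q_{ab}\quad(b\ne a),\qquad p_a^{(a)}=\sum_{b\ne a}q_{ab},
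\]
where the $q_{ab}$ are causal and, for each $a$, not all zero.

The matrix $Q_{ab}=-p_b^{(a)}\cdot e$ has nonnegative off-diagonal entries and zero row sums. It is the generator of a finite Markov chain, so $\lambda Q=0$ for some probability vector $\lambda$. Injectivity of $A_u$ for $u_a=e$ gives $\sum_a\lambda_ap^{(a)}=0$.

Now consider the special conformal vector field $\xi(y)=2(e\cdot y)y-(y\cdot y)e$. The difference
\[
\xi(y)-\xi(y-x_a)=2(e\cdot x_a)y+2[(e\cdot y)x_a-(x_a\cdot y)e]-\xi(x_a)
\]
is a sum of generators of a dilation, a Lorentz transformation and a translation. Its values at $x_1,\ldots,x_n$ thus form a tangent vector, which $p^{(a)}$ annihilates. Therefore
\[
0=\sum_{a,b}\lambda_a\,p_b^{(a)}\cdot\xi(x_b)=-\sum_{a\ne b}\lambda_a\,q_{ab}\cdot\xi(x_b-x_a).
\]
For $y\ne0$ we have $\xi^0(y)=(y^0)^2+|{\bf y}|^2>0$ and $\xi(y)\cdot\xi(y)=(y\cdot y)^2$. Every term of the last sum is thus nonnegative, and so must vanish. Choose $a$ and $b$ with $\lambda_a>0$ and $q_{ab}\ne0$. Then $\xi(x_b-x_a)$ cannot be timelike, which means that $(x_b-x_a)^2=0$.
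\end{proof}

For $n>2$ the theorem forces a lightlike pair. It does not assert that $\mathcal C$ is the only possible synchronization.

\section{Interacting wave functions}\label{appB}

Here we prove Lemma~\ref{wave}.

\subsection{Construction}

Write $B_k=\sum_{\beta_k}\beta_k\Pi_k(\beta_k)$ for the spectral decomposition. For each list $\beta=(\beta_1,\ldots,\beta_K)$, let $\psi^\beta$ solve (\ref{dirac}) with $B_k$ replaced by the number $\beta_k$, and let it equal $\psi_{\rm in}$ when all times are early. This is a problem with external fields only, solved by a tensor product of one-particle Dirac propagators. We use two standard properties of these propagators for smooth compactly supported fields. They preserve Schwartz space, uniformly on bounded time intervals, and the solution at an event depends only on the fields in its causal past. Define the finite sum
\begin{equation}\label{sum}
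\psi=\sum_\beta\Pi_K(\beta_K)\cdots\Pi_1(\beta_1)\,\psi^\beta .
\end{equation}
It is smooth, and it is covariant because each $\psi^\beta$ is the retarded solution. Property (a) follows from the corresponding property of $\psi^\beta$ and from $\sum_{\beta_k}\Pi_k(\beta_k)=1$.

To prove (b), note that
\[
\Big(i\frac{\partial}{\partial t_a}-H_a\Big)\psi
=\sum_kw_{ak}(x_a)\sum_\beta\Pi_K\cdots\Pi_{k+1}\,B_k\,\Pi_k\cdots\Pi_1\,\psi^\beta .
\]
Only terms with $x_a\in O_k$ contribute. If $l>k$ and $[B_l,B_k]\ne0$, then (\ref{local}) gives $O_l\subset I^+(x_a)$. At an achronal configuration, $O_l$ therefore does not meet the causal past of any $x_b$, and the value of $\psi^\beta$ does not depend on $\beta_l$. The sum over $\beta_l$ then removes $\Pi_l$, both here and in (\ref{sum}). The projectors that remain on the left of $B_k$ commute with it. So the inner sum equals $B_k\psi$, which proves (b).

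\subsection{Decay along slices}

It suffices to prove (c) for each $\psi^\beta$. We use nonstationary phase, as is done for one free particle in \cite{cdm2}. Let all couplings vanish for $|t|\ge T$, and let $\tau_a$ be the point of $[-T,T]$ nearest to $t_a$. The evolution from $\tau_a$ to $t_a$ is free. For $x_a\in Z_R$ we can write $t_a-\tau_a=t_a'+t_a''$ with $|t_a'|\le|{\bf x}_a|$ and $|t_a''|\le R$.

The data at the times $\tau_a$, evolved freely by $t_a''$, form a bounded set in Schwartz space. Take their Fourier transforms and apply the projectors onto positive and negative energy, which are smooth because $m_a>0$. This represents $\psi^\beta$ as a sum of $2^n$ integrals with uniformly Schwartz amplitudes and phases $\sum_a\vartheta_a$, where
\[
\vartheta_a={\bf p}_a\cdot{\bf x}_a\mp E_at_a',\qquad E_a=\sqrt{{\bf p}_a^2+m_a^2}.
\]
The derivative of $\vartheta_a$ with respect to ${\bf p}_a$ in the direction of ${\bf x}_a$ is at least
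\[
|{\bf x}_a|\Big(1-\frac{|{\bf p}_a|}{E_a}\Big)\ge|{\bf x}_a|\frac{m_a^2}{2E_a^2},
\]
and all higher derivatives are $O(|{\bf x}_a|)$. Each integration by parts in this direction gains a factor $|{\bf x}_a|^{-1}$. It costs only powers of $E_a$, which the amplitude absorbs. Repeating this for every $a$ with $|{\bf x}_a|\ge1$ gives the stated decay. The same argument applies to spatial derivatives, and the equation for $\psi^\beta$ then controls the time derivatives. This proves (c).

\end{document}
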